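# Classification of the trigonometric GL(N|M) solutions of the associative Yang–Baxter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matushko and Zotov found a trigonometric solution of the associative Yang–Baxter equation on $\mathbb C^{N|M}$ and asked whether the seven-vertex $R$-matrix and its higher-rank analogues have graded counterparts. We find all trigonometric solutions with the standard singular part, for all $N,M\ge1$, and prove that there are no elliptic ones. Each trigonometric solution is a unitary quantum $R$-matrix and yields commuting spin Ruijsenaars–Macdonald operators and commuting long-range spin chain Hamiltonians.

## 1. Introduction

### 1.1. The problem

Let $N,M\ge1$, $n=N+M$ and $S=\{1,\dots,n\}$. Put $s_i=1$ for $i\le N$ and $s_i=-1$ otherwise. Let $V=\mathbb C^{N|M}$, $A=\operatorname{End}V$ and $P=\sum s_j\,e_{ij}\otimes e_{ji}$. Tensor products are graded, and $z_{ij}=z_i-z_j$.

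A *solution* is a germ $r(u,z)$ with values in the even part of $A\otimes A$ such that $r-\frac{1\otimes1}{u}-\frac Pz$ is holomorphic at $(0,0)$ and
$$r_{12}(x,z_{12})r_{23}(y,z_{23})=r_{13}(y,z_{13})r_{12}(x-y,z_{12})+r_{23}(y-x,z_{23})r_{13}(x,z_{13}),\tag{1}$$
$$r_{21}(-u,-z)=-r_{12}(u,z).\tag{2}$$
The solutions $c\,e^{c'uz}(G\otimes G)\,r(cu,cz)\,(G\otimes G)^{-1}$, with $c\neq0$ and $G$ even, are called *equivalent* to $r$.

We show in §2 that a solution continues meromorphically to all $z\in\mathbb C$ and that its poles in $z$ form a discrete group $\Gamma$. Following Belavin and Drinfeld [BD], we call it *rational*, *trigonometric* or *elliptic* when $\Gamma$ has rank $0$, $1$ or $2$.

### 1.2. Previous results

In the ungraded case the trigonometric solutions were classified by Polishchuk [P1], extending Schedler [S]. Lekili and Polishchuk [LP] interpreted them through square-tiled surfaces.

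In the graded case, Matushko and Zotov [MZ] constructed one solution for each $(N,M)$ and proved that the associated difference operators and spin chain Hamiltonians commute. Matushko [Ma] later found a solution related to the queer superalgebra, which is not of difference form. I know of no graded classification.

For the related classical and quantum equations, Karaali [K] constructed super $r$-matrices from Belavin–Drinfeld triples, without a classification. Motegi [Mo] recently found an elliptic quantum $R$-matrix on $\mathbb C^{2|2}$.

### 1.3. New results

Let $\alpha,\beta$ be $n$-cycles on $S$, and let $\Omega=S\times\{\pm1\}$. For $\omega=(i,\varepsilon)$ put $\varepsilon(\omega)=\varepsilon$ and $\chi(\omega)=\varepsilon s_i$. Define permutations of $\Omega$ by
$$\iota(i,\varepsilon)=(i,-\varepsilon),\qquad \nu(i,\varepsilon)=(\beta^{\varepsilon}i,\varepsilon),\qquad \tau(i,\pm s_i)=(j,\pm s_j)\ \text{ with } j=\alpha^{\pm1}i,$$
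and put $\sigma=\iota\tau$, $\kappa=\sigma\nu$. The orbits of $\nu$ are the two fibres of $\varepsilon$, and the orbits of $\tau$ are the two fibres of $\chi$. Conjugation by $\iota$ inverts $\nu$ and $\tau$. Hence $\sigma$ is an involution reversing $\chi$, and $\kappa^2=\tau^{-1}\nu^{-1}\tau\nu$.

**Definition.** A *datum* consists of $\alpha,\beta$, a union $\Phi\subset\Omega$ of cycles of $\kappa$ of length $1$ or $2$, and weights $\lambda,\mu:\Omega\to\mathbb C$ satisfying
$$\lambda(\iota\nu\omega)=-\lambda(\omega),\qquad \mu(\sigma\omega)=-\mu(\omega),\qquad \sum_i\lambda(i,1)=\sum_i\mu(i,s_i)=1,\tag{3}$$
$$\lambda(\tau\omega)=\lambda(\omega),\qquad \mu(\nu\omega)=\mu(\omega)\qquad(\omega\in\Phi).\tag{4}$$

In the spirit of [LP], picture two closed curves on a surface which cross at the points of $S$, with signs $s_i$, in the cyclic orders $\alpha$ and $\beta$. Then $\Phi$ selects some complementary bigons and quadrilaterals. Bigons do not occur in the ungraded case. The proofs do not use this picture.

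Put $\lambda_m(\omega)=\sum_{q=0}^{m-1}\lambda(\nu^q\omega)$ and $\mu_k(\omega)=\sum_{p=0}^{k-1}\mu(\tau^p\omega)$. A *rectangle* is a triple $(\omega,k,m)$ with $k,m\ge1$ such that $\tau^p\nu^q\omega\in\Phi$ for $0\le p<k$ and $0\le q<m$. Its *corners* $i,j,i',j'$ are the $S$-components of $\omega,\ \nu^m\omega,\ \tau^k\omega,\ \tau^k\nu^m\omega$. By Lemma 4 below, $k,m<n$. Define
$$\begin{aligned}
r(u,z)={}&\frac12\sum_i\Big(\coth\frac u2+s_i\coth\frac z2\Big)e_{ii}\otimes e_{ii}
+\sum_{\substack{i,\ 0<k<n\\ j=\alpha^ki}}\frac{e^{-u\mu_k(i,s_i)}}{1-e^{-u}}\,e_{jj}\otimes e_{ii}\\
&+\sum_{\substack{i,\ 0<m<n\\ j=\beta^mi}}s_j\frac{e^{-z\lambda_m(i,1)}}{1-e^{-z}}\,e_{ij}\otimes e_{ji}
+\sum_{\text{rectangles}}\chi(\nu^m\omega)\,e^{-u\mu_k(\omega)-z\lambda_m(\omega)}\,e_{i'j'}\otimes e_{ji}.
\end{aligned}\tag{5}$$

**Theorem 1.** *Let $N,M\ge1$.*

(a) *For every datum, (5) is a trigonometric solution.*

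(b) *Every trigonometric solution is equivalent to one of these.*

(c) *There are no elliptic solutions.*

(d) *If $N\ne M$, weights exist for every choice of $(\alpha,\beta,\Phi)$.*

Rational solutions are not classified here.

For the second theorem, fix a generic $\hbar$ and put
$$R(z)=r(\hbar,z),\qquad f(z)=\tfrac12\coth\tfrac\hbar2+\tfrac12\coth\tfrac z2,\qquad \bar R=R/f.$$
Given orderings $\pi,\pi'$ of $\{1,\dots,L\}$, choose a chain of adjacent swaps $(\dots i,j\dots)\to(\dots j,i\dots)$ from $\pi$ to $\pi'$. Let $\bar R[\pi,\pi']$ be the product, from left to right, of the corresponding factors $\bar R_{ij}(z_{ij})$.

Write $o$ for the natural ordering, and $IJ$ for the ordering that lists $I$ and then $J$, each increasingly. Let $p_I$ shift $z_i\mapsto z_i-\eta$ for $i\in I$. The spin Ruijsenaars–Macdonald operators of [MZ1, MZ] are
$$D_k=\sum_{|I|=k}f_I\,\bar R[o,II^c]\;p_I\;\bar R[II^c,o],\qquad f_I=\prod_{i\in I,\,j\notin I}f(z_{ji}).$$
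Let $H_k(z)$ be the coefficient of $\eta$ in $D_k$ applied to the constant identity matrix.

**Theorem 2.** *For every datum:*

(a) *$\bar R_{12}(z)\bar R_{21}(-z)=1$, and $\bar R$ satisfies the quantum Yang–Baxter equation. In particular, $\bar R[\pi,\pi']$ is well defined.*

(b) *$[D_k,D_l]=0$ for all $k,l$.*

(c) *The Hamiltonians $H_k$, evaluated at $z_j=2\pi\mathrm i j/L$, commute.*

**Examples.** The solution of [MZ] is $2\pi\mathrm i\,r(2\pi\mathrm i\hbar,2\pi\mathrm iz)$ for $\beta(i)=i+1$, $\alpha=\beta^{-1}$, $\Phi=\varnothing$ and $\lambda(i,1)=\mu(i,s_i)=1/n$.

If instead $\alpha(i)=\beta(i)=i+1$, then $\kappa$ fixes $(N,1)$. For $\Phi=\{(N,1)\}$, condition (4) says $\lambda(N,1)=\mu(N,1)=0$. The last sum in (5) is then $-e_{N+1,N}\otimes e_{N+1,N}$. For $N=M=1$ we obtain a seven-vertex matrix of free-fermion type:
$$\frac12\sum_{i}\Big(\coth\frac u2+s_i\coth\frac z2\Big)e_{ii}\otimes e_{ii}+\frac{e_{22}\otimes e_{11}}{1-e^{-u}}+\frac{e_{11}\otimes e_{22}}{e^u-1}-\frac{e_{12}\otimes e_{21}}{1-e^{-z}}+\frac{e_{21}\otimes e_{12}}{e^z-1}-e_{21}\otimes e_{21}.$$
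These solutions are not invariant under the centre of $GL_N\times GL_M$, so they are not equivalent to the solution of [MZ]. This answers the question of [MZ] for all $N,M\ge1$.

## 2. Poles

Interchanging the indices $2,3$ in (1) and using (2) gives the equivalent equation
$$r_{12}(x,z_{12})r_{13}(y,z_{13})=r_{23}(y,z_{23})r_{12}(x+y,z_{12})+r_{13}(x+y,z_{13})r_{32}(x,z_{32}).\tag{6}$$
Define even operators on $A$ by $\varphi_u(z)X=(\mathrm{id}\otimes\operatorname{str})\big(r(u,z)(1\otimes X)\big)$. Multiply (6) on the right by $1\otimes X\otimes Y$ and take supertraces in the last two factors. This gives
$$\begin{aligned}\varphi_x(z-a)X\cdot\varphi_y(z-b)Y={}&\varphi_{x+y}(z-a)\big(X\cdot\varphi_y(a-b)Y\big)\\&+\varphi_{x+y}(z-b)\big(\varphi_x(b-a)X\cdot Y\big).\end{aligned}\tag{7}$$
Condition (2) becomes $\varphi_u(z)^*=-\varphi_{-u}(-z)$, with adjoints taken for the form $\operatorname{str}(XY)$. The residue of $\varphi_u$ at $z=0$ is the identity, and
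$$\varphi_u(z)X=u^{-1}\operatorname{str}(X)\,1+\psi(z)X+O(u).$$

The next lemma adapts arguments of [BD, P1].

**Lemma 1.** *For small $u$, a solution continues meromorphically to $z\in\mathbb C$. Its polar divisors are $u=0$ and $z=\gamma$, with $\gamma$ in a discrete group $\Gamma$. For each $\gamma\in\Gamma$ there are $c\in\mathbb C$ and $\theta=\operatorname{Ad}g$, with $g$ even, such that*
$$\varphi_u(z+\gamma)=e^{cu}\theta\varphi_u(z)=e^{cu}\varphi_u(z)\theta.$$

*Proof.* In (7) take $\operatorname{str}X=0$ and $z-a=a-b=w$, and let $x\to0$. Then $Z=\varphi_y(2w)$ satisfies
$$\psi(w)X\cdot Z(Y)-Z\big(\psi(-w)X\cdot Y\big)=\varphi_y(w)\big(X\cdot\varphi_y(w)Y\big).$$
This is a linear system for $Z$ whose matrix does not depend on $y$.

The system has full rank for generic $w$. Indeed, multiply its left side by $w$ and set $w=0$. An element $Z$ of the kernel anticommutes with left multiplication by every supertraceless $X$. It therefore commutes with left multiplication by $e_{ii}=e_{ij}e_{ji}$. So it both commutes and anticommutes with $s_ie_{ii}-s_je_{jj}$ for all $i\ne j$, which forces $Z=0$.

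Cramer's rule now doubles the radius of the disc in $z$, adding only polar divisors $z=\mathrm{const}$. Iterating gives the continuation. By (2), $\Gamma=-\Gamma$.

Let $\theta_u\not\equiv0$ be the leading Laurent coefficient at $z=\gamma$. The leading terms of (7) at $z-a=\gamma$ and at $z-b=\gamma$ give
$$\theta_xX\cdot\varphi_y(w+\gamma)Y=\theta_{x+y}\big(X\cdot\varphi_y(w)Y\big),\qquad \varphi_x(w+\gamma)X\cdot\theta_yY=\theta_{x+y}\big(\varphi_x(w)X\cdot Y\big).$$
The operators $\varphi_y(w)$ are invertible for small $w\neq0$. If $\theta_xX=0$ with $X\ne0$, these identities show that nearby $\theta_u$ vanish on $AXA=A$. So $\theta_x$ is invertible.

Taking $X=\theta_x^{-1}(1)$ in the first identity shows that $\varphi_y(w+\gamma)\varphi_y(w)^{-1}$ is independent of $w$. Thus the pole is simple, $\varphi_y(w+\gamma)=\theta_y\varphi_y(w)$, and $\Gamma$ is a group. The first identity becomes $\theta_xX\cdot\theta_yY=\theta_{x+y}(XY)$. Hence $\theta_u(1)$ is central and multiplicative in $u$, and $\theta_u=e^{cu}\theta$ for a parity-preserving automorphism $\theta$. Write $\theta=\operatorname{Ad}g$, with $g$ homogeneous.

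Taking adjoints in $\varphi_{-u}(-z-\gamma)=e^{cu}\theta^{-1}\varphi_{-u}(-z)$ gives $\varphi_u(z+\gamma)=e^{cu}\varphi_u(z)(\theta^{-1})^*$. Comparing residues gives $(\theta^{-1})^*=\theta$. So $\theta$ preserves the supertrace, and $g$ is even. ∎

**Proof of Theorem 1(c).** The matrix $X=e_{11}+e_{nn}$ has supertrace $0$ and ordinary trace $2$. By Lemma 1, $\operatorname{tr}(\psi(z)X)$ is $\Gamma$-periodic and has exactly one pole modulo $\Gamma$, with residue $2$. This is impossible if $\Gamma$ has rank two. ∎

## 3. Passage to Lagrangian subalgebras

After an equivalence, a trigonometric solution has $\Gamma=2\pi\mathrm i\mathbb Z$ and
$$\varphi_u(z+2\pi\mathrm i)=\theta\varphi_u(z)=\varphi_u(z)\theta,\qquad\theta=\operatorname{Ad}e^{2\pi\mathrm iH},\quad H\text{ even}.\tag{8}$$
We use an associative version of Manin triples; compare [P2]. Put $t=e^z$ and
$$W=e^{zH}V[t^{\pm1}],\qquad \mathcal L=e^{zH}A[t^{\pm1}]e^{-zH}=\operatorname{End}_{\mathbb C[t^{\pm1}]}W.$$
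The algebra $\mathcal L$ is graded by the finite-dimensional generalized eigenspaces $\mathcal L_d$ of $\partial=d/dz$. We call $d$ the *degree*. The degrees lie in finitely many cosets of $\mathbb Z$. Let $\langle F,G\rangle$ be the constant term of the Laurent polynomial $\operatorname{str}(FG)$. This form pairs $\mathcal L_d$ perfectly with $\mathcal L_{-d}$.

Give $\mathcal D=\mathcal L\oplus\mathcal L$ the form $\langle F_+,G_+\rangle-\langle F_-,G_-\rangle$, and let $\Delta\subset\mathcal D$ be the diagonal.

Let $\varphi_u$ be any family of even operators satisfying (8), meromorphic in $z$ with poles only in $2\pi\mathrm i\mathbb Z$, and with a simple pole of residue $\mathrm{id}$ at $0$. Put
$$T_u^\pm F(z)=\frac1{2\pi\mathrm i}\int_c^{c+2\pi\mathrm i}\varphi_u(z-a)F(a)\,da,\qquad \pm(\operatorname{Re}z-c)>0.$$
These functions are independent of the real number $c$ in the stated range. They are entire and have monodromy $\theta$. The operators $T_u^\pm$ commute with $\partial$, so they preserve each $\mathcal L_d$. The residue theorem gives $T_u^+-T_u^-=\mathrm{id}$. Put
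$$\Lambda_u=\{(T_u^+F,T_u^-F):F\in\mathcal L\}.$$
This complement to $\Delta$ determines $T_u^\pm$, and hence determines $\varphi_u$.

**Lemma 2.** *Equation (7) is equivalent to $\Lambda_x\Lambda_y\subset\Lambda_{x+y}$. Equation (2) is equivalent to $\Lambda_u\perp\Lambda_{-u}$.*

*Proof.* Put $X=F(a)$ and $Y=G(b)$ in (7). Integrate over vertical periods with $\operatorname{Re}a>\operatorname{Re}b$, taking $z$ to the right or to the left of both. This gives
$$T_x^\pm F\cdot T_y^\pm G=T^\pm_{x+y}\big(F\cdot T_y^+G+T_x^-F\cdot G\big).$$
The last bracket equals $T_x^+F\,T_y^+G-T_x^-F\,T_y^-G$, so these identities are equivalent to the inclusion. Conversely, applied to $t^kF$ and $t^lG$, they give all Fourier coefficients of (7).

Similarly, (2) is equivalent to $\langle T_u^+F,G\rangle+\langle F,T^-_{-u}G\rangle=0$. The left side is the pairing of the corresponding elements of $\Lambda_u$ and $\Lambda_{-u}$. ∎

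**Lemma 3.** *For a trigonometric solution normalized as above, $\Lambda=\lim_{u\to0}\Lambda_u$ exists in each degree and has the following properties.*

(i) *$\Lambda$ is a unital, $\mathbb Z_2$-graded, $\partial$-stable subalgebra with $\Lambda^\perp=\Lambda$.*

(ii) *$\Lambda\cap\Delta=\mathbb C1$, and $\Lambda+\Delta$ has codimension one in $\mathcal D$.*

(iii) *For small $u$, $\Lambda_u=e^{u\xi}\Lambda$, where $\xi\in\mathcal D$ is even of degree $0$, $[\xi,\Lambda]\subset\Lambda$ and $\langle\xi,1\rangle=1$.*

(iv) *The degree $d$ part of $\Lambda$ is $0\oplus\mathcal L_d$ for $\operatorname{Re}d\gg0$, and $\mathcal L_d\oplus0$ for $\operatorname{Re}d\ll0$.*

*Proof.* We have $T_u^\pm F=u^{-1}\langle F,1\rangle1+T^\pm F+O(u)$, where $T^\pm$ has integral kernel $\psi$. Choose an even $F_0\in\mathcal L_0$ with $\langle F_0,1\rangle=1$, and write
$$X_u=u\,(T_u^+F_0,T_u^-F_0)=1+u\xi+O(u^2).$$
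In each degree, $\Lambda_u$ therefore extends holomorphically to $u=0$, with value
$$\Lambda=\mathbb C1\oplus\{(T^+F,T^-F):\langle F,1\rangle=0\}.$$
This gives (ii). Lemma 2, continuity and a dimension count give (i).

For small $v$ the element $X_v\in\Lambda_v$ is invertible of degree $0$, so $\Lambda_{u+v}=X_v\Lambda_u=\Lambda_uX_v$. Differentiate at $v=0$ in the Grassmannian of each degree. Uniqueness of integral curves gives $\Lambda_u=e^{u\xi}\Lambda=\Lambda e^{u\xi}$. Also $\langle\xi,1\rangle=\langle F_0,1\rangle=1$. This proves (iii).

For (iv), note that $|F(0)|$ is a norm on $\mathcal L_d$. Indeed, if $F(0)=0$, then the polynomial $e^{-dz}F(z)$ vanishes on $2\pi\mathrm i\mathbb Z$. The integral formula shows that the norm of $T^+$ on $\mathcal L_{d+k}=t^k\mathcal L_d$ is $O(e^{kc})$ as $k\to+\infty$, for *every* $c<0$.

For $\operatorname{Re}d$ large, $T^-=T^+-\mathrm{id}$ is therefore invertible. In these degrees $\Lambda$ is the graph $\{(\Theta F,F)\}$ of $\Theta=T^+(T^-)^{-1}$. The map $\Theta$ is multiplicative and obeys the same estimate. For a fixed large $k$ and every $c<0$,
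$$\big(\Theta(t^k)(0)\big)^m=\Theta(t^{km})(0)=O(e^{kmc})\qquad(m\to\infty).$$
So $\Theta(t^k)(0)$ is nilpotent, and $\Theta(t^{kn})=0$. By multiplicativity, $\Theta$ vanishes for $\operatorname{Re}d\gg0$. The assertion for $\operatorname{Re}d\ll0$ follows from $\Lambda=\Lambda^\perp$. ∎

## 4. Construction of the solutions

**Lemma 4.** *In a datum, $\Phi$ contains no whole orbit of $\nu$ or of $\tau$.*

*Proof.* Suppose $\Phi$ contains $O=\{\varepsilon=c\}$. Since $\tau\nu=\nu\tau$ on $\Phi$, the set $\tau O$ is a $\nu$-orbit. By (4), it has the same sum of $\lambda$ as $O$. The two orbits have sums $1$ and $-1$, so $\tau O=O$. Then $\{i:s_i=c\}$ is $\alpha$-stable, contradicting $N,M\ge1$. For a $\tau$-orbit, use $\mu$ and $\beta$ in the same way. ∎

**Proof of Theorem 1(d).** Take
$$\lambda(\omega)=\frac{\chi(\omega)+\chi(\nu\omega)}{2(N-M)},\qquad \mu(\omega)=\frac{\varepsilon(\omega)+\varepsilon(\tau\omega)}{2(N-M)}.$$
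Conditions (3) are immediate. Conditions (4) hold because $\chi\tau=\chi$, $\varepsilon\nu=\varepsilon$, and $\tau\nu=\nu\tau$ on $\Phi$. ∎

**Proof of Theorem 1(a).** Formula (5) has the required singular part at the origin.

Identify $S$ with $\mathbb Z/n$ so that $\beta$ is addition of $1$. Choose numbers $h_a$, $a\in\mathbb Z$, with $h_{a+1}-h_a=\lambda(a,1)$. Then $h_{a+n}=h_a+1$. On a rectangle, induction gives $\tau^p\nu^q\omega=\nu^q\tau^p\omega$ for $0\le p\le k$ and $0\le q\le m$, and hence $\lambda_m(\tau^k\omega)=\lambda_m(\omega)$. So (8) holds with $H=\operatorname{diag}(h_1,\dots,h_n)$. The algebra $\mathcal L$ has the basis
$$E_{ab}=E_{a+n,b+n}=e^{(h_a-h_b)z}e_{ab}.$$

An *arrow* is a triple $\rho=(a,b,\varepsilon)$, taken modulo simultaneous shifts of $a,b$ by $n$. Its *source* is $(a,\varepsilon)\in\Omega$. Let $E_\rho\in\mathcal D$ be $E_{ab}$ placed in the summand $\varepsilon$. For $\omega=(a,\varepsilon)$ put $e_\omega=E_{(a,a,\varepsilon)}$.

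Join $a$ to $a+\varepsilon$ whenever $(a,\varepsilon)\in\Phi$. By Lemma 4, this cuts $\mathbb Z$ into intervals with at most $n$ elements, called *$\varepsilon$-levels*. Their images in $S\times\{\varepsilon\}$ are called *blocks*. An arrow is *level* if $a,b$ lie in one $\varepsilon$-level. Otherwise it is *inner* or *outer*, according as $\varepsilon(b-a)$ is positive or negative.

A level arrow is the same as an ordered pair in a block. For $\omega\in\Phi$, the involution $\sigma$ sends the joined pair $(\omega,\nu\omega)$ to the joined pair $(\nu\kappa\omega,\kappa\omega)$. So $\sigma$ permutes the blocks and the level arrows. Put $\iota(a,b,\varepsilon)=(a,b,-\varepsilon)$, and put $\tau\rho=\iota\sigma\rho$ for level $\rho$.

Let $\mathcal J$ be the span of the $E_\rho$ with $\rho$ inner, and put
$$\Lambda_u'=\mathcal J+\operatorname{span}\{E_\rho+e^{-u\mu(\omega)}E_{\sigma\rho}:\ \rho\text{ level with source }\omega\}.\tag{9}$$
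The inner and level arrows span an algebra in which $\mathcal J$ is an ideal. The quotient is the product of the matrix algebras of the blocks. In this quotient, $\Lambda'_0$ is the centralizer of $\sigma$, and $\Lambda'_u$ is its product with $\exp\big(\frac u2\sum\mu(\omega)e_\omega\big)$. The last element is central by (4). Hence $\Lambda'_x\Lambda'_y\subset\Lambda'_{x+y}$. Since $\sigma$ reverses $\chi$, we have $\langle\Lambda'_0,1\rangle=0$, and so $\Lambda'_u\perp\Lambda'_{-u}$.

We now compute $\Lambda_u$ by expanding (5) in geometric series. Let $a\ne b$, and write $b=a+\varepsilon m$ with $m>0$. Let $\rho=(a,b,\varepsilon)$, with source $\omega$. Then
$$(T_u^+E_{ab},T_u^-E_{ab})=\varepsilon\Big(E_\rho+\sum_{k=1}^{k_0}e^{-u\mu_k(\omega)}\big(E_{\sigma\tau^{k-1}\rho}+E_{\tau^k\rho}\big)\Big),$$
where $k_0\geq0$ is the number of $k$ for which $(\omega,k,m)$ is a rectangle. The arrows $\rho,\dots,\tau^{k_0-1}\rho$ are level and $\tau^{k_0}\rho$ is inner. So this element lies in $\Lambda'_u$. Likewise, with $\omega=(i,s_i)$,
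$$(T_u^+e_{ii},T_u^-e_{ii})=\frac{s_i}{1-e^{-u}}\sum_{k=0}^{n-1}e^{-u\mu_k(\omega)}\big(e_{\tau^k\omega}+e^{-u\mu(\tau^k\omega)}e_{\sigma\tau^k\omega}\big)\in\Lambda'_u.$$
Thus $\Lambda_u\subset\Lambda'_u$ whenever $e^u\ne1$. The space $\Lambda'_u\cap\Delta$ is orthogonal to $\Lambda_{-u}+\Delta=\mathcal D$, so it is zero. Hence $\Lambda_u=\Lambda'_u$, and Lemma 2 finishes the proof. ∎

## 5. Two finite-dimensional lemmas

Let $U$ be a finite-dimensional superspace, decomposed into nonzero graded subspaces called blocks. Let $D$ be the algebra of block-diagonal operators, with the form $\operatorname{str}(XY)$. A *Lagrangian subalgebra* is a unital $\mathbb Z_2$-graded subalgebra $K\subset D$ with $K^\perp=K$. Centralizers below are ordinary centralizers, without signs.

**Lemma 5.** *If $K$ is Lagrangian and every block is a simple graded $K$-module, then $K$ is the centralizer in $D$ of an odd involution $\sigma$ of $U$ which permutes the blocks.*

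*Proof.* We use the graded Wedderburn theorem [Kl, Ch. 12]. A finite-dimensional complex superalgebra with a faithful semisimple graded module is a product of simple superalgebras. Each factor is either $\operatorname{End}E$ or the centralizer of an odd involution in $\operatorname{End}E$. In both cases $E$ is its only simple graded module up to parity change.

Using central idempotents, we may assume that $K$ is simple. We have $\dim D=2\dim K$. In the first case there are therefore two blocks, and isotropy forces them to be $E$ and its parity change. Take for $\sigma$ the identification between them. In the second case there is one block, and $K$ already has the required form. ∎

A *frame* is a decomposition of the blocks into homogeneous lines. It is *adapted* to $K$ if its lines can be grouped in pairs, one even and one odd, so that the projector onto each pair belongs to $K$.

**Lemma 6.** *If $K,K'$ are Lagrangian subalgebras and $K\cap K'=\mathbb C1$, then some frame is adapted to both.*

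*Proof.* We use induction on $\dim D$, in the manner of Delorme's treatment of Manin triples [D].

Suppose first that all blocks are simple for both algebras. Let $\sigma,\sigma'$ be given by Lemma 5, and put $\zeta=\sigma\sigma'$. Suppose the even part of some block has dimension at least two, and let $k$ be the length of the $\zeta$-orbit of this block. Choose a nonscalar endomorphism of this even part commuting with $\zeta^k$. Transport it by $\zeta$ and extend by zero, obtaining an operator $X$ on $U_{\bar0}$. Extend it to $U_{\bar1}$ as $\sigma X\sigma$. The result is nonscalar and commutes with $\sigma$ and $\zeta$, so it lies in $K\cap K'$, a contradiction.

The same argument applies to odd parts. So the nonzero homogeneous parts of the blocks are lines. They are permuted by $\sigma$ and $\sigma'$, and they form the required frame.

Otherwise, say some block is not simple for $K$. Choose graded $K$-composition series in all blocks. Let $Q\supset K$ be their stabilizer in $D$, and let $J=Q^\perp$ be its nilradical. Then $J\subset K$. The images of $K$ and $K'\cap Q$ in the smaller block algebra $Q/J$ are Lagrangian and meet in $\mathbb C1$. By induction they have a common adapted frame.

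Since $K'\cap J=0$, the pair projectors for the second algebra lift uniquely to orthogonal even idempotents in $K'\cap Q$. Their products with the projectors onto $U_{\bar0}$ and $U_{\bar1}$ define a frame. The projectors of this frame lie in $Q$ and lift the given ones. It is adapted to $K'$ by construction, and to $K$ because $K\supset J$. ∎

## 6. Proof of Theorem 1(b)

Take $\Lambda$ and $\xi$ from Lemma 3. It suffices to bring $\Lambda_u$ to the form (9).

**Step 1: flags.** Let $O_\varepsilon=\mathbb C[t^{-\varepsilon}]$. Let $M_\varepsilon\subset W$ be the $O_\varepsilon$-span of $\Lambda\cdot e^{zH}V$, where $\Lambda$ acts through its component $\varepsilon$. By Lemma 3(iv), $M_\varepsilon$ is a free $O_\varepsilon$-module of rank $n$. It is $\Lambda$-stable and spans $W$ over $\mathbb C[t^{\pm1}]$.

Choose a $\mathbb Z_2$-graded $\Lambda$-composition series of $M_\varepsilon/t^{-\varepsilon}M_\varepsilon$, and extend it by powers of $t$ to a flag in $W$. Let $\mathcal Q\subset\mathcal D$ be the stabilizer of the two flags, and let $\mathcal J\subset\mathcal Q$ be the ideal acting by zero on their successive quotients.

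In adapted $O_\varepsilon$-bases, $\mathcal Q$ consists of the matrices over $O_\varepsilon$ that are block triangular modulo $t^{-\varepsilon}$. It follows that $\mathcal Q^\perp=\mathcal J$, and so $\mathcal J\subset\Lambda\subset\mathcal Q$.

The quotient $D=\mathcal Q/\mathcal J$ is a block algebra as in §5. Its space $U$ has dimension $2n$ and is the sum of the composition factors above, with parity reversed for $\varepsilon=-1$. By Lemma 5, $K=\Lambda/\mathcal J$ is the centralizer of an odd involution $\sigma$.

The algebra $\Delta\cap\mathcal Q$ maps isomorphically onto an isotropic subalgebra $K'\subset D$. By Lemma 3(ii), $K\cap K'=\mathbb C1$ and $K+K'$ has codimension at most one. Thus $\dim K'\ge\frac12\dim D$, and $K'$ is Lagrangian.

**Step 2: a basis.** Apply Lemma 6, and lift the $n$ pair projectors of $K'$ to $\Delta\cap\mathcal Q$. They split $W$ as $\bigoplus_i\mathbb C[t^{\pm1}]v_i$, where we may label the $v_i$ to have the parities given by $s_i$. The projectors preserve both flags. Hence every member of either flag is spanned by a subset of $B=\{t^kv_i\}$.

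Number the successive quotients of the flags by functions $\ell_\varepsilon:B\to\mathbb Z$, so that $\ell_\varepsilon(ta)=\ell_\varepsilon(a)+d_\varepsilon$ with $d_\varepsilon>0$. The fibres of $\ell_\varepsilon$ are finite; call them $\varepsilon$-levels.

For $a,b\in B$, let $E_{ab}=E_{ta,tb}\in\mathcal L$ be the matrix unit sending $b$ to $a$. Define arrows, their sources, $E_\rho$ and $e_\omega$ as in §4. Call $(a,b,\varepsilon)$ inner, level or outer according as $\varepsilon(\ell_\varepsilon(b)-\ell_\varepsilon(a))$ is positive, zero or negative. The inner arrows span $\mathcal J$.

The lines of the frame are spanned by classes $\mathbf v_\omega$ of elements of $B$, indexed by $\omega\in\Omega$, with parities given by $\chi(\omega)$. Since the frame is adapted to $K$, we have $\sigma\mathbf v_\omega=c_\omega\mathbf v_{\sigma\omega}$ for an involution $\sigma$ of $\Omega$ reversing $\chi$. Therefore
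$$\Lambda=\mathcal J+\operatorname{span}\{E_\rho+q_\rho E_{\sigma\rho}:\rho\text{ level}\},\qquad q_{(a,b,\varepsilon)}=c_{(a,\varepsilon)}/c_{(b,\varepsilon)}.\tag{10}$$

Each orbit of $\langle\iota,\sigma\rangle$ on $\Omega$ gives an idempotent $\sum e_\omega\in\Lambda\cap\Delta$. So there is only one orbit. Thus $\tau=\iota\sigma$ comes from an $n$-cycle $\alpha$ as in §1.3, and the dihedral group $\langle\iota,\sigma\rangle$ acts simply transitively on $\Omega$.

**Step 3: $\partial$ and $\xi$ are diagonal.** For $Z\in\mathcal D$, let $Z^\sharp$ be its off-diagonal part in the basis $v_i$. We claim that $Z^\sharp\in\Lambda$ whenever $Z$ is even and $[Z,\Lambda]\subset\Lambda$.

It suffices to show that $\langle Z^\sharp,Y\rangle=0$ for each spanning element $Y=E_\rho$ or $Y=E_\rho+q_\rho E_{\sigma\rho}$ of (10). This is clear if $Y$ is odd or diagonal. Otherwise let $\omega$ be the source of $\rho$, and put $e=e_\omega+e_{\sigma\omega}\in\Lambda$. Since $\sigma$ reverses $\chi$, we have $[e,Y]=Y$. So
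$$\langle Z^\sharp,Y\rangle=\langle Z,[e,Y]\rangle=\langle[Z,e],Y\rangle=0.$$

Let $\delta$ act on $a\in B$, in the copy $\varepsilon$ of $W$, by the scalar $\ell_\varepsilon(a)/d_\varepsilon$. It normalizes $\Lambda$ by (10). The operator $Z=\partial-\delta$ commutes with $t$, so it lies in $\mathcal D$. Its off-diagonal part lies in $\Lambda\cap\Delta$ and hence vanishes. Thus $\partial v_i=h_i(t)v_i$. The Laurent polynomials $h_i$ are constant because $\partial$ is locally finite.

After an even change of basis in $V$, we may assume that the $v_i(0)$ form the standard basis. For $a=t^kv_i$ put $h_a=h_i+k$. Then $E_{ab}=e^{(h_a-h_b)z}e_{ij}$, where $i,j$ are the classes of $a,b$. Since $\partial$ preserves $\Lambda$, a level arrow $\rho$ has the same degree as $\sigma\rho$.

Since $\xi$ has degree zero, $\xi-\xi^\sharp=\sum\xi_\omega e_\omega$ for some constants $\xi_\omega$. This element normalizes $\Lambda$ and differs from $\xi$ by an element of $\Lambda$. It therefore defines the same curve $e^{u\xi}\Lambda$, and we replace $\xi$ by it.

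Put $\mu(\omega)=\xi_\omega-\xi_{\sigma\omega}$. The condition $[\xi,\Lambda]\subset\Lambda$ says that $\mu$ is constant on blocks. Moreover,
$$\sum_i\mu(i,s_i)=\langle\xi,1\rangle=1,\qquad\text{so}\qquad\sum_\omega\chi(\omega)\mu(\omega)=2.\tag{11}$$

**Step 4: a graph of arrows.** Consider the arrows $(a,b,\varepsilon)$ with $a\ne b$. Join each $\rho$ to $\iota\rho$, and each level $\rho$ also to $\sigma\rho$. There are finitely many level arrows, so every component is a finite path or a cycle.

There are no cycles. A cycle would consist of $2n$ level arrows, forming the dihedral orbit of a pair $(\omega,\omega')$ in a block. There are two cases.

- If $\chi(\omega)=\chi(\omega')$, the product of the $q$'s around the cycle is $\prod_kc_{\tau^k\omega}/\prod_kc_{\tau^k\omega'}=1$. A linear combination of the $E_\rho$ along the cycle is then a nonscalar element of $\Lambda\cap\Delta$, which is impossible.
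- If $\chi(\omega)=-\chi(\omega')$, the $2n$ pairs form the graph of a permutation of $\Omega$ that preserves each block and reverses $\chi$. Then $\sum\chi\mu=0$, contradicting (11).

The two ends of a path are not level. They cannot both be inner, since a linear combination along the path would again give a nonscalar element of $\Lambda\cap\Delta$. They cannot both be outer, by transposition $a\leftrightarrow b$. So every path has one inner end and one outer end.

**Step 5: the order.** Call $\rho$ *positive* if the first non-level member of $\rho,\tau\rho,\tau^2\rho,\dots$ is inner. Exactly one of $\rho$ and its transpose is positive. By Step 4, exactly one of $\rho$ and $\iota\rho$ is positive. Define $a<b$ to mean that $(a,b,1)$ is positive.

This relation is transitive. Given $a<b<c$, apply $\tau$ to all three elements as long as they lie in one level. When they first fail to do so, the images of $(a,b,1)$ and $(b,c,1)$ are inner or level, and they are not both level. Hence the image of $(a,c,1)$ is inner.

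We obtain a $t$-invariant total order on $B$ in which $\ell_\varepsilon(a)<\ell_\varepsilon(b)$ implies $a<b$, for both signs $\varepsilon$. So $B\cong\mathbb Z$ as an ordered set, $t$ acts by $a\mapsto a+n$, and levels are intervals. Let $\beta$ be the $n$-cycle induced by $a\mapsto a+1$. For $\omega=(a,\varepsilon)$ put
$$\rho_\omega=(a,a+\varepsilon,\varepsilon),\qquad\lambda(\omega)=h_{a+\varepsilon}-h_a,\qquad\Phi=\{\omega:\rho_\omega\text{ is level}\}.$$

An arrow $(a,b,\varepsilon)$ is positive exactly when $\varepsilon(b-a)>0$. The map $\tau$ sends each level bijectively onto an interval and preserves positivity. Hence $\tau\rho_\omega=\rho_{\tau\omega}$ for $\omega\in\Phi$. This gives $\tau\nu\omega=\nu\tau\omega$, that is, $\kappa^2\omega=\omega$. The transpose of the level arrow $\sigma\rho_\omega$ is $\rho_{\kappa\omega}$, so $\kappa\omega\in\Phi$.

Conditions (3) and (4) now follow from Step 3. Thus $(\alpha,\beta,\Phi,\lambda,\mu)$ is a datum.

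**Step 6: removing the scalars.** For $\omega\in\Phi$ put $q_\omega=q_{\rho_\omega}$. Both $\sigma$ and transposition invert $q_\rho$, so $q_{\kappa\omega}=q_\omega$.

For $y:\Omega\to\mathbb C^\times$ put $y^*(\omega)=y(\iota\nu\omega)^{-1}$. Rescaling the $v_i$ multiplies $E_{\rho_\omega}$ by $y(\omega)$, where $y$ is an arbitrary function with $y=y^*$ and $\prod_iy(i,1)=1$. We want
$$y(\tau\omega)=q_\omega\,y(\omega)\qquad(\omega\in\Phi).\tag{12}$$
By Lemma 4, these equations link the elements of $\Omega$ into strings without cycles. So they have a solution $y$, and $y^*$ is then a solution too.

The ratio $y/y^*$ is constant on strings and invariant under $\iota\nu$. Dividing $y$ by a square root with the same properties gives $y=y^*$. Multiplying $y$ by $e^{c\lambda}$ for a suitable $c$ then gives $\prod_iy(i,1)=1$, and preserves (12) by (4).

After this rescaling all $q_\omega$ equal $1$. All $q_\rho$ then equal $1$, since $q_{(a,c,\varepsilon)}=q_{(a,b,\varepsilon)}q_{(b,c,\varepsilon)}$. Hence $\Lambda_u=e^{u\xi}\Lambda$ is the space (9), and the solution is (5). ∎

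## 7. Proof of Theorem 2

### 7.1. Unitarity and the quantum equation

We adapt a computation from [P1, §1]. Let $\mathsf m:A\otimes A\to A$ be multiplication. For even tensors $X,Y$ put $Y\triangleright X=(\mathsf m\otimes\mathrm{id})(Y_{12}X_{13})$. The sign rule gives
$$(\mathsf m\otimes\mathrm{id})(X_{23}Y_{12})=Y\triangleright X,\qquad(\mathsf m\otimes\mathrm{id})(X_{13}Y_{23})=XY,\qquad P\triangleright X=1\otimes(\operatorname{str}\otimes\mathrm{id})X.$$
Applying $\mathsf m\otimes\mathrm{id}$ to (6) gives
$$r(u,z+w)\,r(y-u,z)=r(u,w)\triangleright r(y,z)-r(u-y,w)\triangleright r(y,z+w).$$
Put $\wp(z)=1/(4\sinh^2\frac z2)$. For a rectangle we have $i'\ne j'$ and $j'\ne j$, because $0<k,m<n$. So (5) gives
$$(\operatorname{str}\otimes\mathrm{id})\,\partial_zr=-\wp(z)1,\qquad\mathsf m(\partial_ur)=-\wp(u)1.$$
Letting $w\to0$ and then $y\to0$ yields $r(u,z)r(-u,z)=\wp(z)-\wp(u)$. Since $f(z)f(-z)=\wp(\hbar)-\wp(z)$, unitarity follows from (2).

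The quantum equation follows by the standard argument [P1, LOZ]. Multiply (1), at $x=2\hbar$ and $y=\hbar$, on the left by $R_{23}$. Multiply (6), at $x=y=\hbar$, on the right by $R_{23}$. Both $R_{23}R_{13}R_{12}$ and $R_{12}R_{13}R_{23}$ are then equal to
$$R_{23}\,r_{12}(2\hbar,z_{12})\,R_{23}-\big(\wp(z_{23})-\wp(\hbar)\big)\,r_{13}(2\hbar,z_{13}).$$
This proves (a).

### 7.2. Commutativity of the difference operators

The reduction to residues follows [MZ1]. Our matrices may grow exponentially, so we need a substitute for Liouville's theorem.

**Lemma 7.** *Let $F(z)$ be a linear combination of products $\prod_j\big(\varphi_{u_j}(z-w_j)X_j\big)$ with $\sum_j u_j=0$. If $F$ is entire, then it is a constant scalar matrix.*

*Proof.* Fix an integer $b$ in the class $j$. For $\pm\operatorname{Re}z\gg0$, formula (5) gives
$$\varphi_u(z-w)e_{ij}=\sum_{a\equiv i}e^{-w(h_a-h_b)}\,T_u^\pm E_{ab}(z).$$
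So the pair of expansions at the two ends lies, degree by degree, in the space $\Lambda'_u$ of (9). Each expansion is one-sided, so products involve only finite sums in each degree. The pair of expansions of $F$ therefore lies in $\Lambda'_0$ in each degree. If $F$ is entire, its two Fourier expansions agree. Now use $\Lambda'_0\cap\Delta=\mathbb C1$, which holds by Lemma 3(ii). ∎

We may assume that $\eta$ is generic. Write $D_k=\sum a_Ip_I$. Let a permutation $w$ act simultaneously on variables and tensor factors, and put $\hat w=\bar R[o,wo]\,w$.

In the $I$-th term of $D_k$, the ordering $II^c$ may be replaced by any ordering that lists $I$ first. This is because $p_I$ commutes with $\bar R_{ij}$ when $i,j$ are both inside or both outside $I$. Hence $\hat w\,a_Ip_I\,\hat w^{-1}=a_{wI}p_{wI}$, and $D_k$ commutes with $\hat w$.

For $J=I^c$ put $G_I(z)=a_I(z)\,a_J(z-\eta1_I)$, where $1_I$ is the indicator vector of $I$. The coefficient of $p_1\cdots p_L$ in $[D_k,D_{L-k}]$ is
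$$F_{k,L}=\sum_{|I|=k}G_I-\sum_{|I|=L-k}G_I.$$
It commutes with every $\hat w$.

**Reduction to $F_{k,L}=0$.** By equivariance, it suffices to consider the coefficients of $p_1^2\cdots p_a^2\,p_{a+1}\cdots p_{a+b}$ in $[D_k,D_l]$. The matrix factors in such a coefficient involve only the $b$ middle indices. A pair $i<j$ with exactly one middle index contributes $f(z_{ji})$ to every term. A pair with $i\le a$ and $j>a+b$ contributes $f(z_{ji})f(z_{ji}+\eta)$. So the coefficient is a scalar function times $F_{k-a,b}$.

We prove $F_{k,L}=0$ by induction on $L$. The cases $k=0$ and $k=L$ are trivial. Write $R[\pi,\pi']$ for the unnormalized product along a chain that swaps no pair twice. Absorbing the scalar factors gives
$$G_I=R[o,IJ](z)\cdot R[IJ,JI](z-\eta1_I)\cdot R[JI,o](z).\tag{13}$$
Thus $F=F_{k,L}$ has at most simple poles, located at $z_{ij}\in\{0,\eta\}+2\pi\mathrm i\mathbb Z$.

**$F$ has no poles.** By (8), shifting $z_i$ by $2\pi\mathrm i$ conjugates $F$ by a constant matrix. The matrices $\bar R[o,wo]$ are regular and invertible at generic points of the divisors above. So it suffices to consider $z_1=z_2$ and $z_L-z_1=\eta$.

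At $z_1=z_2$, use equivariance under the transposition $(12)$. Since $\bar R(0)P=1$, the residue equals its negative, and so it vanishes.

At $z_L-z_1=\eta$, only the sets $I=I'\cup\{L\}$ with $J=\{1\}\cup J'$ contribute. Compute the middle factor of (13) along the chain
$$(I',L,1,J')\to(I',1,L,J')\to(1,I',J',L)\to(1,J',I',L).$$
The first step has residue $P_{1L}$. Move it to the right through the second step. On the divisor, the factors $R_{i1}(z_{i1}-\eta)$ and $R_{Lj}(z_{Lj}-\eta)$ become $R_{iL}(z_{iL})$ and $R_{1j}(z_{1j})$. Together with $R[o,IJ]$, they give
$$R[o,(L,I',J',1)]=R[o,(L,o',1)]\;R[o',I'J'],\qquad o'=(2,\dots,L-1).$$
Hence $\operatorname{Res}G_I=R[o,(L,o',1)]\,P_{1L}\,G_{I'}$, with $G_{I'}$ formed on the indices $2,\dots,L-1$. Summing over $I$ and using the induction hypothesis,
$$\operatorname{Res}F=R[o,(L,o',1)]\,P_{1L}\,F_{k-1,L-2}=0.$$

**$F$ is a constant scalar.** Fix $i$. In (13), the number of factors $R_{ij}$ with first index $i$ equals the number of factors $R_{ji}$ with second index $i$. Also $R_{ji}(w-z_i)=-r_{ij}(-\hbar,z_i-w)$. Expand $F$ in matrix units in the other tensor factors. Its coefficients, as functions of $z_i$, satisfy the hypotheses of Lemma 7. So $F$ is independent of $z_i$ and scalar in the $i$-th factor. This holds for every $i$.

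**$F$ is zero.** The $a_I$ are invariant under simultaneous translation of all variables. Cyclicity of the ordinary trace therefore gives $\operatorname{tr}G_{I^c}(z)=\operatorname{tr}G_I(z+\eta1_I)$. Hence
$$\operatorname{tr}F=\sum_{|I|=k}\big(\operatorname{tr}G_I(z)-\operatorname{tr}G_I(z+\eta1_I)\big).$$
For $\operatorname{Re}z_1\gg\dots\gg\operatorname{Re}z_L$, each $\operatorname{tr}G_I$ is a finite sum of exponentials of linear forms times power series in the $e^{z_{i+1}-z_i}$. A translation does not change the constant term of such an expansion. So the constant $\operatorname{tr}F$ is zero, and $F=0$. This proves (b).

### 7.3. The spin chains

We use Polychronakos' freezing argument as in [MZ2]. The function $c_k=\sum_{|I|=k}f_I$ is symmetric and periodic, with at most simple poles at $z_{ij}\in2\pi\mathrm i\mathbb Z$. By symmetry it has no poles. It is bounded as any $\operatorname{Re}z_i\to\pm\infty$, so it is constant.

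Thus $D_k1=c_k+\eta H_k+O(\eta^2)$. The coefficient of $\eta^2$ in $[D_k,D_l]1=0$ gives
$$[H_k,H_l]=X_kH_l-X_lH_k,\qquad X_k=\sum_{|I|=k}f_I\sum_{i\in I}\partial_{z_i}.$$
At $z_j=2\pi\mathrm ij/L$, cyclic symmetry makes each $X_k$ proportional to $\sum_i\partial_{z_i}$. This operator annihilates every $H_l$, which proves (c). ∎
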